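# A sharp boundary open mapping theorem for weakly pseudoconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracci and Fornæss proved a boundary open mapping theorem for holomorphic maps between strongly pseudoconvex domains. We prove it for an arbitrary $C^2$ source point and an arbitrary h-extendible target point. This includes all pseudoconvex targets of finite type in $\mathbb C^2$ and all smooth convex targets of finite type. We strengthen the conclusion to an inverse function theorem and prove a converse. Among target points of finite multitype, our theorem holds exactly at the h-extendible ones. The main tool is a Julia–Wolff–Carathéodory theorem that requires no convexity.

## 1. Introduction

Write $\delta_D$ for the Euclidean distance to $\partial D$, $d_D$ for the Kobayashi distance, and $\mathbb H=\{\operatorname{Re}\zeta>0\}$. The inner unit normal at $p\in\partial D$ is $\nu$. A *cone* at $p$ is a set $\{\xi\in D:|\xi-p|<A\delta_D(\xi)\}$ with $A>1$. A set *eventually contains* a cone if it contains all points of the cone close enough to the vertex.

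A holomorphic map $f:D\to D'$ has *regular contact at* $(p,q)\in\partial D\times\partial D'$ if some sequence in $D$ satisfies
$$\xi_k\to p,\qquad f(\xi_k)\to q,\qquad \delta_{D'}(f(\xi_k))\le C\delta_D(\xi_k).\tag{1}$$
The sequence may approach $p$ tangentially. For bounded $D'$, such a $q$ exists exactly when $\liminf_{\xi\to p}\delta_{D'}(f(\xi))/\delta_D(\xi)<\infty$.

### Previous results

**Theorem (Bracci–Fornæss [BF]).** *Let $D,D'\subset\mathbb C^n$ be smooth bounded strongly pseudoconvex domains, and let $f:D\to D'$ have regular contact at $(p,q)$. Suppose that $\det df(p+\zeta\nu)$ stays away from $0$ as $\zeta\to0$ in each sector $|\arg\zeta|\le\theta<\pi/2$. Then, for every $\eta>0$, the set $f(D\cap B(p,\eta))$ eventually contains every cone at $q$. It also eventually contains every admissible set, that is, every set Kobayashi asymptotic to a cone.*

I know of no later extension of this covering theorem. It rests on the Julia–Wolff–Carathéodory theorem of Rudin [Ru] and Abate [A]. Arosio and Fiacchi [AF] extended that theorem to convex domains of finite type, using complex geodesics and Gromov hyperbolicity. They obtained upper bounds for the derivatives and the Jacobian in terms of the multitypes.

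### Setting

Let $\partial D$ be $C^2$ near $p$. We say that $p$ *admits the weight* $m=(m_1,\dots,m_n)$, where $m_1=1$ and $2\le m_j<\infty$ for $j\ge2$, if there are local holomorphic coordinates $(z,w)=(x+iy,w_2,\dots,w_n)$ centred at $p$ in which $D$ is given by
$$\rho:=x-P(w)-R(y,w)>0,\qquad R=o\big(|y|+\sigma(w)\big),\qquad \sigma(w):=\sum_{j\ge2}|w_j|^{m_j}.\tag{2}$$
Here $P$ is a real polynomial with $P\big((t^{1/m_j}w_j)_j\big)=tP(w)$ for $t>0$. Put
$$\Delta_t(z,w)=\big(tz,(t^{1/m_j}w_j)_j\big),\qquad M=\{x>P(w)\},\qquad \kappa=\sum_{j=1}^n\frac1{m_j}.$$
The domain $M$ is called the *model*.

Every $C^2$ boundary point admits the weight $(1,2,\dots,2)$. Suppose that $\partial D$ is $C^\infty$ and pseudoconvex near $p$ and that the Catlin multitype of $p$ is finite. Then $p$ admits its multitype as a weight, with $P$ plurisubharmonic and free of pluriharmonic monomials [C1, Y]. Such a point is *h-extendible*, or semiregular, if this model has finite D'Angelo type at all its boundary points [Y, DH]. Strongly pseudoconvex points are h-extendible. So are pseudoconvex points of finite type in $\mathbb C^2$, such as the Kohn–Nirenberg point, and convex points of finite type.

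Objects attached to the target carry primes. Our hypothesis is:

> **(H)** $D\subset\mathbb C^n$ is a domain with $C^2$ boundary near $p$, and $p$ admits the weight $m$. The domain $D'\subset\mathbb C^{n'}$ is bounded, and $q\in\partial D'$ is h-extendible with multitype $m'$. The holomorphic map $f:D\to D'$ has regular contact at $(p,q)$.

The source need not be pseudoconvex. Neither boundary need be regular away from $p$ and $q$. When $n=n'$, the Jacobian condition is
$$\liminf_{\zeta\to0,\ |\arg\zeta|\le\theta}|\zeta|^{\kappa-\kappa'}\,|\det df(p+\zeta\nu)|>0\qquad\text{for every }\theta<\pi/2.\tag{J}$$
If $\kappa=\kappa'$, as for two strongly pseudoconvex points, this is the condition of [BF].

Call $S\subset D'$ *thick at $q$* if for every cone $C$ at $q$ there is $\varepsilon>0$ such that $S$ contains all Kobayashi balls of radius $\varepsilon$ centred in $C\cap B(q,\varepsilon)$. A thick set eventually contains every cone and every admissible set.

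### New results

**Theorem A.** *Assume (H) with $n=n'$.*

1. *Suppose that (J) holds, and let $\eta>0$. There is a domain $\Omega\subset D\cap B(p,\eta)$, eventually containing every cone at $p$, which $f$ maps biholomorphically onto a domain that is thick at $q$.*
2. *Conversely, suppose that $D$ is bounded and $p$ is h-extendible with multitype $m$. If $f$ is injective on an open set $\Omega\subset D$ eventually containing every cone at $p$, and $f(\Omega)$ is thick at $q$, then (J) holds.*

Part 1 contains the theorem of [BF]. The injectivity and the converse go beyond [BF] even for the ball.

**Theorem B.** *Assume (H). On each compact subset of $M$, the maps*
$$f_t=(\Delta'_t)^{-1}\circ f\circ\Delta_t$$
*are defined and uniformly bounded for small $t$. There is $\alpha\in(0,\infty)$ such that every locally uniform limit $F$ of a sequence $f_{t_k}$ with $t_k\to0$ satisfies*
$$F(\zeta,0)=(\alpha\zeta,0),\qquad \frac{\partial F_1}{\partial w_j}(\zeta,0)=0\qquad(\zeta\in\mathbb H).$$

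We call such an $F$ a *blow-up* of $f$. By the Cauchy estimates, Theorem B gives
$$\partial_jf_i=O\big(\delta_D^{1/m'_i-1/m_j}\big)$$
in each Korányi region $\{|z|+\sigma(w)<A\delta_D\}$. In cones, $\partial_1f_1\to\alpha$, and $O$ improves to $o$ when exactly one of $i,j$ equals $1$. These are the estimates of [AF], now for smooth targets without any convexity. When $n=n'$ we get $\det df=O(\delta_D^{\kappa'-\kappa})$ in cones. Thus (J) says, as in [BF], that the Jacobian has maximal order.

**Theorem C.** *Let $D'\subset\mathbb C^n$ be $C^\infty$ and pseudoconvex near a boundary point $q$ of finite multitype $m'$. Let $D\subset\mathbb C^n$ be a ball, and give $p\in\partial D$ the weight $(1,2,\dots,2)$. There is an injective holomorphic map $f:D\to D'$ with regular contact at $(p,q)$ that satisfies (J). If $q$ is not h-extendible, $f$ can be chosen so that $f(D)$ is disjoint from each cone at $q$ near its vertex.*

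So h-extendibility is necessary in Theorem A. Section 6 also gives a target of finite type for which no attainable lower bound on the order of the Jacobian forces covering, and a counterexample for local self-maps at a convex point of infinite type.

The proofs use Pinchuk's scaling method, which replaces the normalization by ball automorphisms in [BF]. The main difficulty is to show that (1) alone makes the rescaled maps a normal family whose limits preserve the normal line. We do this with superharmonic functions.

## 2. Background

We use the following published results. In (F1) and (F2) the boundary is $C^\infty$ and pseudoconvex near the point. The symbol $Lu=Lu(\xi;X)$ denotes the Levi form of $u$.

**(F1)** (Catlin [C2, Theorem 9.2].) At a point of finite type there are a neighbourhood $U$ and constants $c,\epsilon>0$ with the following property. For each small $d>0$ there is a smooth function $\lambda_d$ on $U\cap\{\rho>0\}$ with $|\lambda_d|\le1$ and $L\lambda_d\ge c\,d^{-5\epsilon}|X|^2$ where $0<\rho<d$. We may take $\epsilon<1/10$.

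**(F2)** (Yu [Y, Theorem 2.1]; Diederich–Herbort [DH].) At an h-extendible point there is a function $a(w)$ with the same homogeneity as $P$, smooth and positive off $0$, such that $P-a$ is strictly plurisubharmonic off $0$. Hence $a\asymp\sigma$, and by continuity $P-a$ is plurisubharmonic everywhere.

**(F3)** (D'Angelo [D].) Finite type is an open condition. A real-analytic hypersurface has infinite type at a point exactly when it contains a nonconstant holomorphic curve through that point.

**(F4)** (Royden [Ro].) The Kobayashi distance is the integrated form of the Kobayashi–Royden metric.

We also record some consequences of (2). We have $\rho\asymp\delta_D$ near $p$, and
$$t^{-1}\rho\circ\Delta_t\to x-P(w)\quad\text{locally uniformly as }t\to0.\tag{3}$$
So $\Delta_t$ maps any given compact subset of $M$ into $D$ for small $t$. Near $p$, each cone lies in a set $\{|z|+|w|<Ax\}$, and conversely. The number $dz(\nu)$ is positive, and we normalize it to $1$ by a dilation $\Delta_c$. If the boundary is $C^\infty$, Taylor's formula gives $\beta\in(0,1)$ with
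$$|R|\le C\big(|y|+\sigma(w)\big)^{1+2\beta}.\tag{4}$$

Let $\Gamma$ be a nonconstant germ of holomorphic curve with $\Gamma(0)=0$, and put $\ell=\min_jm_j\operatorname{ord}\Gamma_j$. Then
$$\Delta_{s^\ell}^{-1}\Gamma(s\tau)\to\Gamma^0(\tau)=(b_j\tau^{\ell/m_j})_j\qquad(s\downarrow0),\tag{5}$$
where $b\ne0$, and $b_j=0$ unless $\ell/m_j=\operatorname{ord}\Gamma_j$. If $\rho\circ\Gamma$ vanishes to order greater than $\ell$, then (3) puts $\Gamma^0$ in $\partial M$. Therefore an h-extendible point has finite type, and (F1) applies to it.

We write maps in the coordinates (2) as $F=(F_1,\hat F)$.

## 3. Two barriers and a compactness lemma

In this section $D'$ is bounded and $q$ is h-extendible. We omit the primes on $\rho,P,R,\sigma,\Delta_t$.

The first barrier uses only finite type. For related peak functions see [FS] and [K]; dyadic patching of Catlin's weights is also used in [K]. Here it is essential that $\delta_{D'}$ occurs with exponent exactly $1$.

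**Lemma 1.** *There is an integer $N$ such that, for every $\omega$ near $q$, there is a continuous plurisuperharmonic function $W_\omega$ on $D'$ with*
$$W_\omega(\xi)\asymp\delta_{D'}(\xi)+|\xi-\omega|^{2N}.$$
*The constants are independent of $\omega$ and $\xi$.*

*Proof.* Fix $N\ge1/(2\epsilon)$ and a small ball $B(q,3r)\subset U$. Let $\omega\in B(q,r)$, and on $D'\cap B(q,3r)$ put $s=\rho+|\xi-\omega|^{2N}$. Below, $\partial s$ means $\partial s(X)$, and similarly for other functions.

Pseudoconvexity, applied at the nearest boundary point, gives
$$L(-\rho)\ge-C|X||\partial\rho|-C\rho|X|^2.$$
Where $s\le1$, the first and second derivatives of $|\xi-\omega|^{2N}$ are $O(s^{1-1/N})$, hence $O(s^{1-2\epsilon})$. Thus
$$L(-s)\ge-C|X||\partial s|-Cs^{1-2\epsilon}|X|^2\ge-C\big(s^{2\epsilon-1}|\partial s|^2+s^{1-2\epsilon}|X|^2\big).\tag{6}$$

For large $k$ let $\mu_k=\exp\lambda_{2^{1-k}}$. Where $s<2^{1-k}$ we have $\rho<2^{1-k}$, so
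$$L\mu_k\ge c\,2^{5k\epsilon}|X|^2+\tfrac13|\partial\mu_k|^2.$$
Choose a real $\chi\in C_c^\infty((1/2,2))$ equal to $1$ on $[2^{-1/2},2^{1/2}]$. For small $s$ define
$$g_k(s)=2^{-k(1+2\epsilon)}\chi(2^ks)^2,\qquad u=-s+s^{1+\epsilon}+\sum_kg_k(s)\mu_k.$$
At each point at most two summands are nonzero, and at least one has $\chi(2^ks)=1$. Moreover
$$|g_k'|\le Cs^{2\epsilon},\qquad|g_k''|\le Cs^{2\epsilon-1},\qquad|g_k'|^2\le Cs^{2\epsilon-1}g_k.$$
Differentiating gives
$$Lu=\big(1+O(s^\epsilon)\big)L(-s)+\big(\epsilon(1+\epsilon)s^{\epsilon-1}+O(s^{2\epsilon-1})\big)|\partial s|^2+\sum_k\Big(g_kL\mu_k+2g_k'\operatorname{Re}(\partial s\,\overline{\partial\mu_k})\Big).$$
The last mixed term has modulus at most $\frac13g_k|\partial\mu_k|^2+Cs^{2\epsilon-1}|\partial s|^2$. Together with (6), this yields
$$Lu\ge\big(\epsilon s^{\epsilon-1}-Cs^{2\epsilon-1}\big)|\partial s|^2+\big(cs^{1-3\epsilon}-Cs^{1-2\epsilon}\big)|X|^2.$$

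So there is $s_0\in(0,r^{2N})$, independent of $\omega$, such that $Lu\ge0$ and $|u+s|\le s/4$ on $\{s\le s_0\}$. This set lies in $B(q,2r)$, and $-u>s_0/2$ near $\{s=s_0\}$. Let $W_\omega=\min(-u,s_0/2)$ on $\{s<s_0\}$, and $W_\omega=s_0/2$ elsewhere in $D'$. Since $D'$ is bounded, this function has the stated properties. ∎

For $0<\beta<1$ define
$$h(z)=-\operatorname{Re}\big((|x|+iy)^{1+\beta}\big).$$
This function is even in $x$ and harmonic off the imaginary axis. It is $C^1$ up to that axis from each side, with
$$h_x(0+,y)=-(1+\beta)|y|^\beta\cos(\pi\beta/2)\le0.$$
Hence $h$ is superharmonic on $\mathbb C$. Since $h(\pm i)=\sin(\pi\beta/2)>0$, homogeneity gives
$$h(z)\ge c|z|^{1+\beta}-C|x||z|^\beta.\tag{7}$$

**Lemma 2.** *Take $\beta$ from (4). There is a continuous plurisuperharmonic function $V$ on $D'$ with $V\ge c|\xi-q|^{N_1}$ for some $N_1$, such that near $q$*
$$V=x-(P-a)(w)+h(z),\qquad c\big(|x|+\sigma(w)\big)\le V\le C\big(|z|+\sigma(w)\big).\tag{8}$$

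*Proof.* The function $V_0=x-(P-a)+h=\rho+R+a+h$ is plurisuperharmonic. On $D'$ near $q$ put $S=\rho+\sigma+|z|^{1+\beta}$. By (4), $R=o(S)$. Hence $|x|=|\rho+P+R|\le CS$, and so $|x||z|^\beta=o(S)$. Now (7) gives $V_0\ge cS$ on $D'\cap\overline{U_0}$ for a small ball $U_0$ about $q$.

Choose $0<c_0<\inf_{D'\cap\partial U_0}V_0$. Let $V=\min(V_0,c_0)$ on $D'\cap U_0$, and $V=c_0$ elsewhere. All the stated bounds follow. ∎

**Lemma 3.** *Let $G\subset\mathbb C^d$ be a domain. Let $g_k$ be holomorphic maps into $D'$ whose domains contain any given compact subset of $G$ for large $k$. Let $\tau_k>0$ tend to $0$, and put $G_k=\Delta_{\tau_k}^{-1}\circ g_k$. Suppose that $G_k(o_k)$ is defined and bounded, for some points $o_k$ in a compact subset of $G$. Then, on each compact subset of $G$, the maps $G_k$ are defined and uniformly bounded for large $k$.*

*Proof.* The positive superharmonic functions $v_k=\tau_k^{-1}V\circ g_k$ are bounded at $o_k$, by (8). The mean value inequality along chains of balls shows that they are bounded in $L^1_{\rm loc}(G)$.

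The subharmonic functions $|g_k-q|^{N_1}\le C\tau_kv_k$ therefore tend to $0$ locally uniformly. So $G_k$ is defined on compact sets for large $k$, and (8) gives
$$|\operatorname{Re}G_{k,1}|+\sigma(\hat G_k)\le Cv_k.$$
The left side is subharmonic, so it is locally uniformly bounded. The bound on $\operatorname{Re}G_{k,1}$ bounds $dG_{k,1}$ locally. Since $G_{k,1}(o_k)$ is bounded and $G$ is connected, $G_{k,1}$ is locally bounded too. ∎

**Lemma 4.** *Suppose that $\tau_k\to0$, $\Delta_{\tau_k}^{-1}\xi_k\to\xi_*$ and $d_{D'}(\xi_k,\tilde\xi_k)\to0$. Then $\Delta_{\tau_k}^{-1}\tilde\xi_k\to\xi_*$.*

*Proof.* There is $C$ such that, for large $k$, every holomorphic map $g$ of the unit disc into $D'$ with $\Delta_{\tau_k}^{-1}g(0)\in B(\xi_*,1)$ satisfies $|(\Delta_{\tau_k}^{-1}g)'(0)|\le C$. Otherwise a sequence of such discs would contradict Lemma 3. So, in the rescaled coordinates, the Kobayashi–Royden metric of $D'$ is at least $C^{-1}$ times the Euclidean metric within $B(\xi_*,1)$. Now apply (F4). ∎

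## 4. Proof of Theorem B

We need a Julia lemma for superharmonic functions. It is a variant of classical half-plane results of Ahlfors–Heins and Lelong-Ferrand.

**Lemma 5.** *Let $v>0$ be continuous and superharmonic on $\mathbb H$.*

(a) *For compact $E\subset\mathbb H$ and $0<s\le t$,*
$$\int_Ev(t\zeta)\,dA(\zeta)\le C_E\,t\,\frac{v(s)}s,$$
*where $C_E$ depends only on $E$.*

(b) *If $\liminf_{s\downarrow0}v(s)/s<\infty$, there is $\alpha\in(0,\infty)$ such that $v(t\zeta)/t\to\alpha\operatorname{Re}\zeta$ in $L^1_{\rm loc}(\mathbb H)$ as $t\to0$.*

*Proof.* The Riesz and Herglotz representations give $c_0\ge0$ and a nonnegative measure $\mu$ on $\{\operatorname{Re}\tau\ge0\}$ with
$$\frac{v(\zeta)}{\operatorname{Re}\zeta}=c_0+\int K(\zeta,\tau)\,d\mu(\tau),\qquad K(\zeta,\tau)=\frac{\log|\zeta+\bar\tau|^2-\log|\zeta-\tau|^2}{4\operatorname{Re}\zeta\operatorname{Re}\tau}.$$
For $\tau\in i\mathbb R$ we set $K=|\zeta-\tau|^{-2}$. The denominator above equals $|\zeta+\bar\tau|^2-|\zeta-\tau|^2$, so
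$$|\zeta+\bar\tau|^{-2}\le K(\zeta,\tau)\le|\zeta-\tau|^{-2}.\tag{9}$$
We have $\int_EK(\zeta,\tau)\,dA(\zeta)\le C_E|1+\tau|^{-2}$. For $\tau$ near $E$ this follows from the integrability of the logarithm, and for other $\tau$ from (9). Since $K$ is homogeneous of degree $-2$,
$$\int_EK(t\zeta,\tau)\,dA(\zeta)\le C_E|t+\tau|^{-2}.\tag{10}$$
For $s\le t$ we have $|t+\tau|^{-2}\le|s+\bar\tau|^{-2}\le K(s,\tau)$. This proves (a).

In (b), Fatou's lemma and (9) show that $\alpha:=c_0+\int|\tau|^{-2}d\mu$ is finite. In particular $\mu(\{0\})=0$. Also $\alpha>0$, since $v>0$. For each $\tau\ne0$, (9) shows that $K(t\zeta,\tau)\to|\tau|^{-2}$ uniformly on $E$. By (10),
$$\int_E\big|K(t\zeta,\tau)-|\tau|^{-2}\big|\,dA(\zeta)\le C|\tau|^{-2}.$$
Dominated convergence with respect to $\mu$ proves (b). ∎

Now assume (H). For a small fixed $r>0$ and $b\in\partial D$ near $p$, with inner unit normal $\nu_b$, put
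$$\varphi_b(\zeta)=b+\frac{r\zeta}{r+\zeta}\,\nu_b.$$
By the uniform interior ball condition, $\varphi_b$ maps $\mathbb H$ into $D$. Let $\psi=f\circ\varphi_p$.

**Step 1: from the sequence (1) to the normal disc.** Let $p_k$ be the boundary point nearest to $\xi_k$. Then $p_k\to p$, and $\xi_k=\varphi_{p_k}(s_k)$ with $\delta_D(\xi_k)\le s_k\to0$. By Lemma 1 and (1), the superharmonic function
$$v_k=W_{f(\xi_k)}\circ f\circ\varphi_{p_k}$$
satisfies $v_k(s_k)\le Cs_k$.

Fix $t>0$. Apply Lemma 5(a) to $v_k$, use the lower bound in Lemma 1, and let $k\to\infty$. For every compact $E\subset\mathbb H$ we obtain
$$\int_E\Big(\delta_{D'}(\psi(t\zeta))+|\psi(t\zeta)-q|^{2N}\Big)dA(\zeta)\le C_E\,t.\tag{11}$$
The sub-mean value inequality then gives
$$|\psi(t)-q|\le Ct^{2\gamma},\qquad\gamma:=\frac1{4N}.\tag{12}$$

**Step 2: the correct scale.** For small $t$ put $\tau(t)=|\psi_1(t)|+\sigma'(\hat\psi(t))$. By (12), $0<\tau(t)\le Ct^{2\gamma}$. We claim that there are $A,t_0>0$ such that
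$$t<t_0\ \text{ and }\ \tau(t)>At\quad\Longrightarrow\quad\tau(t/2)\ge2^{-\gamma}\tau(t).\tag{13}$$

Suppose not. Then there are $t_k\to0$ such that $\tau_k=\tau(t_k)$ satisfies $\tau_k/t_k\to\infty$ and $\tau(t_k/2)<2^{-\gamma}\tau_k$. By Lemma 3, a subsequence of the maps $\zeta\mapsto(\Delta'_{\tau_k})^{-1}\psi(t_k\zeta)$ converges on $\mathbb H$ to a holomorphic map $\Psi$. The function $|\Psi_1|+\sigma'(\hat\Psi)$ equals $1$ at $\zeta=1$ and is at most $2^{-\gamma}$ at $\zeta=1/2$. So $\Psi$ is nonconstant.

By (11), $\tau_k^{-1}\rho'(\psi(t_k\zeta))\to0$ in $L^1_{\rm loc}$. By (3), it follows that $\operatorname{Re}\Psi_1=P'(\hat\Psi)$. Thus $\Psi$ is a nonconstant holomorphic curve in $\partial M'$, which contradicts h-extendibility. This proves (13).

If $\tau(t)>At$ for some $t<t_0$, then (13) gives $\tau(t/2)>At/2$, so (13) can be iterated. We get $\tau(2^{-j}t)\ge2^{-j\gamma}\tau(t)$ for all $j$. This contradicts $\tau(2^{-j}t)\le C2^{-2j\gamma}$. Hence
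$$\tau(t)\le At\qquad(0<t<t_0).\tag{14}$$

**Step 3: the limit of the normal disc.** Put $\Psi_t(\zeta)=(\Delta'_t)^{-1}\psi(t\zeta)$. By (14) and Lemma 3, these maps are locally bounded as $t\to0$. By (14) and (8), $V(\psi(t))\le Ct$. Lemma 5(b) therefore gives $\alpha>0$ with $V(\psi(t\zeta))/t\to\alpha\operatorname{Re}\zeta$ in $L^1_{\rm loc}$.

Since $h(tz)/t\to0$, formula (8) shows that every limit $\Psi$ of the maps $\Psi_t$ satisfies
$$\operatorname{Re}\Psi_1-(P'-a)(\hat\Psi)=\alpha\operatorname{Re}\zeta.$$
So $(P'-a)\circ\hat\Psi$ is harmonic. By (F2), the derivative of $\hat\Psi$ vanishes wherever $\hat\Psi\ne0$. Hence $\hat\Psi$ is constant, and $d\Psi/d\zeta\equiv(\alpha,0)$.

This holds for every limit, so $(d\Psi_t/d\zeta)(1)\to(\alpha,0)$. In other words,
$$\frac{d\psi_1}{dt}\to\alpha,\qquad\frac{d\psi_i}{dt}=o\big(t^{1/m_i'-1}\big)\quad(i\ge2).$$
By (12) each coordinate $\psi_i(t)$ tends to $0$. Integrating from $0$ gives $\Psi_t(1)\to(\alpha,0)$. Consequently
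$$\Psi_t(\zeta)\to(\alpha\zeta,0)\quad\text{locally uniformly on }\mathbb H.\tag{15}$$

**Step 4: the full map.** In the source coordinates, both $\varphi_p(\zeta)$ and $p+\zeta\nu$ have the form $(\zeta+O(\zeta^2),O(\zeta))$. Since $m_j\ge2$ for $j\ge2$,
$$\Delta_t^{-1}\varphi_p(t\zeta)\to(\zeta,0),\qquad\Delta_t^{-1}(p+t\zeta\nu)\to(\zeta,0)\tag{16}$$
locally uniformly. Given $t_k\to0$, apply Lemma 3 on $G=M$ to $g_k=f\circ\Delta_{t_k}$, with $\tau_k=t_k$ and $o_k=\Delta_{t_k}^{-1}\varphi_p(t_k)$. Its hypothesis holds by (14). This proves the boundedness assertion. By (15) and (16), every blow-up satisfies $F(\zeta,0)=(\alpha\zeta,0)$.

Finally, (3) gives $\operatorname{Re}F_1\ge P'(\hat F)$ on $M$. The plurisuperharmonic function $v=\operatorname{Re}F_1-(P'-a)(\hat F)$ therefore satisfies $v\ge a(\hat F)$, and so $|\operatorname{Re}F_1|\le Cv$. Also $v(\zeta,0)=\alpha x$, where $x=\operatorname{Re}\zeta$.

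The closed disc about $(\zeta,0)$ in the $w_j$ direction with radius $cx^{1/m_j}$ lies in $M$, for a constant $c$ independent of $\zeta$. The mean of $|\operatorname{Re}F_1|$ over its boundary is at most $Cx$. Hence
$$\Big|\frac{\partial F_1}{\partial w_j}(\zeta,0)\Big|\le Cx^{1-1/m_j}.$$
This derivative is holomorphic in $\zeta\in\mathbb H$ and tends to $0$ on the imaginary axis, so it vanishes identically. ∎

## 5. Proof of Theorem A

Let $F=\lim f_{t_k}$ be a blow-up. The chain rule and (16) give
$$t_k^{\kappa-\kappa'}\det df(p+t_k\zeta\nu)\to c_*\det dF(\zeta,0)\tag{17}$$
locally uniformly on $\mathbb H$. The constant $c_*\ne0$ comes from the two changes of coordinates. Every sequence $t_k\to0$ has a subsequence that defines a blow-up. Hence (J) is equivalent to:

> **(J′)** For every blow-up $F$ and every $\zeta\in\mathbb H$, the differential $dF(\zeta,0)$ is invertible.

We also use the stability of the inverse function theorem:

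> **(S)** Let holomorphic maps $F_k$ converge locally uniformly to $F$, with $dF(o)$ invertible. For each small enough ball $B$ about $o$ there is a neighbourhood $B'$ of $F(o)$ such that, for large $k$, $F_k$ is injective on $B$ and $F_k(B)\supset B'$.

**Part 1: injectivity.** For $0<\theta<\pi/2$ and small $r>0$ put
$$T(\theta,r)=\{0<|z|<r,\ |\arg z|<\theta,\ \sigma(w)<r|z|\}.$$
For $\xi=(z,w)\in T(\theta,r)$, the point $\Delta_{|z|}^{-1}\xi$ lies near the compact arc $\{(\zeta,0):|\zeta|=1,\ |\arg\zeta|\le\theta\}\subset M$. Its distance to the arc tends to $0$ uniformly with $r$. So $T(\theta,r)\subset D$ for small $r$, and Theorem B gives
$$\sup_{T(\theta,r)}|f_1/z-\alpha|\to0\qquad(r\to0).\tag{18}$$

For fixed $\theta$, the map $f$ is injective on $T(\theta,r)$ when $r$ is small. Otherwise there are $\xi_k\ne\tilde\xi_k$ in $T(\theta,1/k)$ with the same image. By (18), $z(\xi_k)/z(\tilde\xi_k)\to1$. Put $t_k=|z(\xi_k)|$. Along a subsequence, $f_{t_k}$ converges to a blow-up, while $\Delta_{t_k}^{-1}\xi_k$ and $\Delta_{t_k}^{-1}\tilde\xi_k$ converge to the same point $(\zeta,0)$ with $\zeta\in\mathbb H$. This contradicts (J′) and (S).

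Let $\theta_j=\pi/2-2^{-j}$ for $j\ge1$. Choose a decreasing sequence $r_j>0$ such that:

- $T(\theta_{j+1},r_j)\subset D\cap B(p,\eta)$;
- $f$ is injective on $T(\theta_{j+1},r_j)$;
- $f_1\ne0$ and $|\arg(f_1/z)|<2^{-j-2}$ there.

Set $\Omega=\bigcup_jT(\theta_j,r_j)$. This is a domain. It eventually contains every cone at $p$, because $\sigma(w)=O(|z|^2)$ on a cone.

Suppose that $f(\xi)=f(\tilde\xi)$, where $\xi\in T(\theta_i,r_i)$, $\tilde\xi\in T(\theta_j,r_j)$ and $i\le j$. Then
$$|\arg z(\tilde\xi)|<\theta_i+2^{-i-2}+2^{-j-2}\le\theta_{i+1}.$$
Both points thus lie in $T(\theta_{i+1},r_i)$, so they coincide. Hence $f$ maps $\Omega$ biholomorphically onto its image.

**Part 1: thickness.** Suppose that $f(\Omega)$ is not thick. Then there are points $\xi_k\to q$ in a cone, and points $\tilde\xi_k\in D'\setminus f(\Omega)$, with $d_{D'}(\xi_k,\tilde\xi_k)\to0$. Put $t_k=|z(\xi_k)|/\alpha$, using the target coordinates. Along a subsequence, $f_{t_k}\to F$ and $(\Delta'_{t_k})^{-1}\xi_k\to(\alpha\zeta,0)$ with $\zeta\in\mathbb H$. By Lemma 4 and Theorem B,
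$$(\Delta'_{t_k})^{-1}\tilde\xi_k\to(\alpha\zeta,0)=F(\zeta,0).$$
Choose $j$ with $|\arg\zeta|<\theta_j$. A small ball $B$ about $(\zeta,0)$ satisfies $\Delta_tB\subset T(\theta_j,r_j)$ for all small $t$. By (J′) and (S), $\tilde\xi_k\in f(\Delta_{t_k}B)\subset f(\Omega)$ for large $k$. This is a contradiction.

**Part 2.** Fix a blow-up $F=\lim f_{t_k}$ and $\zeta\in\mathbb H$. For small $t$, the points $\Delta'_t(\alpha\zeta,0)$ lie in a fixed cone, and $\Delta_t'$ maps a fixed ball about $(\alpha\zeta,0)$ into $D'$. Holomorphic maps do not increase the Kobayashi distance. So thickness gives a smaller concentric ball $B'$ with $\Delta'_tB'\subset f(\Omega)$ for all small $t$.

Define $g_k=(f|_\Omega)^{-1}\circ\Delta'_{t_k}:B'\to D$, and let $o_k=f_{t_k}(\zeta,0)$. Then $o_k\to(\alpha\zeta,0)$. For large $k$ we have $\Delta_{t_k}(\zeta,0)\in\Omega$, so $G_k=\Delta_{t_k}^{-1}\circ g_k$ satisfies
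$$G_k(o_k)=(\zeta,0),\qquad dG_k(o_k)\,df_{t_k}(\zeta,0)=I.$$
Lemma 3, applied at $p$, shows that $dG_k(o_k)$ is bounded. Hence $dF(\zeta,0)$ is invertible, which is (J′). ∎

For injective or locally injective maps the hypothesis can be weakened.

**Corollary.** *Assume (H) with $n=n'$.*

(i) *Suppose that $\det df$ has no zeros in $D$ near $p$. Then (J), and hence the conclusion of Theorem A(1), holds as soon as*
$$\inf_j s_j^{\kappa-\kappa'}|\det df(p+s_j\nu)|>0$$
*for one sequence $s_j\downarrow0$ with $\inf_js_{j+1}/s_j>0$.*

(ii) *Suppose that $f$ is injective, $D$ is bounded, and $p$ is h-extendible with multitype $m$. Then $f(D)$ is thick at $q$ if and only if (J) holds.*

*Proof.* (i) There is $c>0$ such that, for every small $t$, some $s_j/t$ lies in $[c,1]$. By (17), $\det dF(\cdot,0)\not\equiv0$ for every blow-up $F$. By (17) and Hurwitz's theorem, this function has no zeros. So (J′) holds.

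(ii) Apply Theorem A, taking $\Omega=D$ in part 2. ∎

## 6. Sharpness

After an affine change of variables, a ball with a marked boundary point becomes
$$D=\{|z|^2+|w|^2<2rx\},\qquad p=0,$$
with $r\le1/2$ as small as we like. On $D$ we have $|w|^2<x\le|z|<2r$. Powers and logarithms of $z$ are principal branches. By (7), for each $0<\beta<1$ and all small $z\in\mathbb H$,
$$\operatorname{Re}(z-z^{1+\beta})\ge x/2+c|z|^{1+\beta}.\tag{19}$$

### Proof of Theorem C

For $z\in\mathbb H$ and $u\in\mathbb C^{n-1}$ let $\Lambda_zu=(z^{1/m'_j}u_j)_{j\ge2}$. We use a vector $b\in\mathbb C^{n-1}$ such that
$$P'\text{ and }dP'\text{ vanish at }\Lambda_zb\text{ for all }z\in\mathbb H.\tag{20}$$
The vector $b=0$ always has this property. We claim that some $b\ne0$ has it when $q$ is not h-extendible.

In that case $\partial M'$ has infinite type at some point. By dilation invariance and (F3), it has infinite type at $0$ and contains a nonconstant holomorphic curve through $0$. By (5), it contains a nonconstant polynomial curve $\Gamma^0(\tau)=(b_j\tau^{\ell/m_j'})_j$. Thus
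$$\operatorname{Re}(b_1\tau^\ell)=P'(\hat\Gamma^0(\tau)).$$
Since $P'$ has no pluriharmonic monomials, the right side is divisible by $\tau\bar\tau$. So both sides vanish identically. Hence $b_1=0$ and $b:=(b_2,\dots,b_n)\ne0$.

The Levi form of $P'$ is semidefinite and vanishes on the tangent vector of $\hat\Gamma^0$. So that vector lies in its kernel. This says that each function $(\partial P'/\partial w_j)\circ\hat\Gamma^0$ is holomorphic. Each is also divisible by $\bar\tau$, because every monomial of $\partial P'/\partial w_j$ contains a conjugated variable. So each vanishes identically. Setting $\tau=z^{1/\ell}$ proves the claim.

Given $b$ satisfying (20), Taylor's formula for $|z|=1$ and homogeneity give
$$|P'(\Lambda_z(b+u))|\le C|z||u|^2\qquad(z\in\mathbb H,\ |u|\le1).$$
Take $\beta$ from (4) and a small $\varepsilon>0$, and define
$$f(z,w)=\Big(z-z^{1+\beta},\ \Lambda_z\big(b+\varepsilon w/\sqrt z\big)\Big).$$
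On $D$ we have $|P'(\hat f)|\le C\varepsilon^2|w|^2\le x/2$. By (4), the remainder $R'$ at $f(z,w)$ is $O(|z|^{1+2\beta})$. So (19) gives $\rho'\circ f>0$ when $r$ is small, that is, $f(D)\subset D'$.

For small $r$ the derivative of $z-z^{1+\beta}$ has positive real part on the disc $|z-r|<r$. So this function is injective, and therefore so is $f$. We have $f(t,0)\to q$ and $\rho'(f(t,0))=t+o(t)$, which gives regular contact. In the coordinates used,
$$\det df=\big(1-(1+\beta)z^\beta\big)\,\varepsilon^{n-1}z^{\kappa'-\kappa},$$
which gives (J).

Finally, suppose that $b_j\ne0$, and take $\varepsilon<|b_j|/2$. Then $|f_j|\ge c|f_1|^{1/m'_j}$ on $D$. On a cone at $q$ we have $|w_j|\le A|z|$. Since $m_j'\ge2$, the image misses the cone near $q$. ∎

### A target of finite type where no rate for the Jacobian works

Consider Herbort's domain [H],
$$D'=\{x>|w_2|^6+|w_2w_3|^2+|w_3|^6\}\cap B(0,1)\subset\mathbb C^3.$$
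It is pseudoconvex and of finite type at $q=0$. Its model is $\{x>|w_2w_3|^2\}$, so $0$ is not h-extendible.

**Proposition.** *Let $D\subset\mathbb C^3$ be a ball as above. Every holomorphic $f:D\to D'$ with regular contact at $(0,0)$ satisfies*
$$|\det df(\zeta,0)|=O\big(|\zeta|^{-1/2}\log(1/|\zeta|)\big)$$
*as $\zeta\to0$ in each sector $|\arg\zeta|\le\theta<\pi/2$. This order is attained by such a map whose image misses each cone at $0$ near its vertex.*

*Proof.* The map $(z,w_2^3,w_2w_3,w_3^3)$ sends $D'$ into $\{x>|w|^2\}\cap B(0,2)\subset\mathbb C^4$ and preserves the defining function near $0$. Apply Theorem B to its composition with $f$.

Put $t=|\zeta|$ and $g=f\circ\Delta_t$. Let $B$ be a ball about $o=(\zeta/t,0)$ of small radius depending only on $\theta$ and $D$, and let $\frac12B$ be the concentric ball of half the radius. For small $t$ we have on $B$
$$|g_1|\le Ct,\qquad|g_2g_3|\le Ct^{1/2},\qquad|g_2|,|g_3|<1.$$
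If $|g_2|\le t$ on $\frac12B$, the Cauchy estimates give $|\det dg(o)|\le Ct^2$.

Otherwise, the positive superharmonic function $v=-\log|g_2|$ satisfies
$$\|\nabla v\|_{L^1(\frac12B)}\le C\inf_{\frac12B}v\le C\log(1/t),$$
by the standard interior estimate from the Riesz decomposition. The identity
$$g_2\,dg_1\wedge dg_2\wedge dg_3=dg_1\wedge dg_2\wedge d(g_2g_3)$$
gives $|\det dg|\le Ct^{3/2}|\nabla v|$ almost everywhere on $\frac12B$. By the sub-mean value inequality, $|\det dg(o)|\le Ct^{3/2}\log(1/t)$. In both cases the upper bound follows, since $\det dg(o)=t^2\det df(\zeta,0)$.

For the extremal map, put $u=w/\sqrt z$, so that $|u|<1$, and let
$$f(z,w)=\Big(z-z^{9/8},\ \ z^{1/4+u_2/24},\ \ \tfrac12u_3\,z^{1/4-u_2/24}\Big).$$
Then $|f_2|^6+|f_3|^6\le C|z|^{5/4}$ and $|f_2f_3|^2=|w_3|^2/4<x/4$. By (19), $f(D)\subset D'$ for small $r$. The contact is regular, since $f(t,0)\to0$ and $\rho'(f(t,0))\le t$. Direct computation gives
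$$\det df(\zeta,0)\sim\tfrac1{48}\,\zeta^{-1/2}\log\zeta.$$
Since $|f_2|\ge c|z|^{7/24}$ and $|f_1|\le2|z|$, the image misses each cone near $0$. ∎

### Infinite type

Let $D'=\{x>e^{-1/|w|}\}\cap B(0,1/2)\subset\mathbb C^2$. This domain is convex, and smooth near $0$. On $D=D'\cap B(0,r)$, with $r$ small, put
$$f(z,w)=\Big(z-z^{3/2},\ \frac w8-\frac1{4\log z}\Big).$$
With $\lambda=\log(1/|z|)$ we have $|w|<1/\lambda$ on $D$. Hence $1/(10\lambda)\le|f_2|\le3/(8\lambda)$.

The upper bound and (19) give $e^{-1/|f_2|}\le|z|^{8/3}<\operatorname{Re}f_1$, so $f(D)\subset D'$. This local self-map has regular contact at $(0,0)$, and $\det df\to1/8$ at $0$. By the lower bound on $|f_2|$, its image nevertheless misses each cone near $0$.
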